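\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\newtheorem{rmk}{Remark}
\newtheorem{qn}{Question}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\newcommand{\gt}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\cO}{\mathcal O}
\newcommand{\ew}{{\textstyle\bigwedge}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\codim}{codim}
\renewcommand{\le}{\leqslant}
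\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Complements of centralisers]
{Complements of centralisers and the strange orbits in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a complex reductive Lie algebra. An adjoint orbit is called
strange if the centraliser of one of its points has a complement that is a
subalgebra. In the first two sections we prove that a subalgebra of $\g$
admitting a complementary subalgebra always admits one that is an ideal of a
parabolic subalgebra. The other three sections classify the strange orbits
of $\gt{sl}_n$. The answer is a combinatorial criterion involving real Schur
roots of star-shaped quivers. We turn it into explicit lists for hooks and
for partitions with at most three rows or columns.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be a connected reductive group over $\CC$ with Lie algebra $\g$.
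By a {\it complement} of a subalgebra $\gt k\subset\g$ we mean a subalgebra
$\h$ such that $\g=\h\oplus\gt k$ as a vector space. In the terminology of
Ra\"\i s, an adjoint orbit $Gx$ is {\it strange} if the centraliser $\g_x$
has a complement. The notion comes from Poisson geometry. The transverse
Poisson structure to a strange orbit is at most quadratic \cite{oh}, and each
complement of $\g_x$ is a Frobenius Lie algebra.

The problem of finding the strange orbits is studied by Panyushev in
\cite{pan}, where its history can be found. He proves that orbits of
complexity at most one are strange, and that a sheet consists of strange
orbits if its nilpotent orbit is strange. The Lie algebra $\gt{sl}_n$ turns
out to have many further examples. Those of \cite{pan} include the powers of
a regular nilpotent element and three series with three Jordan blocks.
The same paper treats two Jordan blocks and the case $n\le 6$. It leaves the
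description of all strange orbits of $\gt{sl}_n$ open, and here we give such
a description. The main difficulty is to prove that an orbit is {\it not}
strange, since this is an assertion about all subalgebras of a given
dimension.

Sections~\ref{s:fun} and~\ref{s:st} remove this difficulty for every
reductive $\g$ and every subalgebra $\gt k$. In Section~\ref{s:fun}, we attach
a dominant weight $\delta$ to a decomposition $\g=\h\oplus\gt k$ and show that
$(\delta,\delta)=(\delta,2\rho)$. Contracting $\h$ by a one-parameter
subgroup usually destroys transversality. This identity guarantees that the
contraction in the direction of $\delta$ does not. In Section~\ref{s:st}, we
deduce that $\gt k$ has a complement which is an ideal of a parabolic
subalgebra and contains its nilradical (Theorem~\ref{standard}).
Decompositions into two reductive summands were studied by Onishchik
\cite{on} and Koszul \cite{kosz}, and Onishchik's topological method is used
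in the last step of our proof. The idea of studying subalgebras through the
Casimir element on the exterior algebra goes back to Kostant \cite{kost}.

In Section~\ref{s:levi}, we determine the Levi subalgebras of $\gt{gl}_n$
that have a complement. Section~\ref{s:all} passes to arbitrary centralisers
and contains the classification, Theorem~\ref{main}. It is stated in terms of
Kac's canonical decomposition of finitely many explicit dimension vectors,
and hence can be checked by a known algorithm working with integers.

Section~\ref{s:part} makes the answer explicit in several cases. A matrix
whose minimal polynomial has degree at most three always has a strange orbit.
If a nilpotent orbit with Jordan blocks $\lambda_1\ge\ldots\ge\lambda_r>0$ is
strange, then $\lambda_1-\lambda_r\le r+1$. For hooks and for $r\le 3$ the
converse is true, with the single exception of the series $(c+4,c+2,c)$.
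The proportion of strange orbits among the nilpotent ones tends to zero as
$n$ grows. In general the answer depends on the arithmetic of the partition.
For instance, each positive solution of $a^2-dab+b^2=1$ produces a strange
orbit, and the Young diagram with columns $(21,8,8,8,8)$ is strange, whereas
the one with columns $(20,8,8,8,8)$ is not.

Subalgebras are not assumed to be algebraic. A centraliser in $\gt{gl}_n$
contains the centre, so an orbit is strange in $\gt{sl}_n$ if and only if it
is strange in $\gt{gl}_n$. We work with the latter algebra.

\section{The weight of a decomposition}\label{s:fun}

Fix a maximal torus and a Borel subgroup of $G$ containing it, and let $\rho$
be the half-sum of the positive roots. Let $(\ ,\ )$ be the trace form of a
faithful representation of $G$. It is non-degenerate on $\g$ and induces a
rational positive definite form on the weight lattice. The corresponding
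Casimir element $C$ acts as $(\nu,\nu+2\rho)$ on a simple module with highest
weight $\nu$.

Suppose that $\g=\h\oplus\gt k$, where both summands are subalgebras. Set
$d=\dim\h$, and let $\omega\in\ew^d\g$ be a generator of $\ew^d\h$.
The projection $\g\to\g/\gt k$ defines a linear function $\ell$ on $\ew^d\g$,
which we normalise by $\ell(\omega)=1$. Let $G$ act on $\CC[G]$ by right
translations. Then
\[
\Phi\colon \ew^d\g\to\CC[G],\qquad \Phi(v)(g)=\ell(gv),
\]
is a homomorphism of $G$-modules. If $v$ generates $\ew^d\h'$ for a subspace
$\h'$, then
\begin{equation}\label{transv}
\Phi(v)(g)\ne 0\quad\Longleftrightarrow\quad \g=g\h'\oplus\gt k .
\end{equation}
Set $f=\Phi(\omega)$, so that $f(1)=1$. Let $\pi$ be the projection onto $\h$
along $\gt k$. The differential of $f$ at the identity is the linear function
\[
\psi(\xi)=\ell(\xi\omega)=\tr(\pi\circ\ad\xi),\qquad \xi\in\g .
\]
For $j\ge 1$, consider the $G$-submodule
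\[
R_j=\Big\{F\in\CC[G]\ \Big|\
\tfrac{d}{d\epsilon}F(\exp(\epsilon\eta)g)\big|_{\epsilon=0}=j\psi(\eta)F(g)
\ \text{ for all }\eta\in\gt k,\ g\in G\Big\}.
\]
Clearly $R_iR_j\subset R_{i+j}$. Since $\gt k$ is a subalgebra, it preserves
the line $\CC\ell$, and $f\in R_1$. Since $\h$ is a subalgebra, it preserves
the line $\CC\omega$, and $\xi f=\psi(\xi)f$ for $\xi\in\h$.

\begin{lm}\label{simple}
The $G$-module $E_j$ generated by $f^j$ is simple and has multiplicity one in
$R_j$. If $\delta$ is the highest weight of $E_1$, then $j\delta$ is the
highest weight of $E_j$.
\end{lm}

\begin{proof}
Suppose that $F\in R_j$ and $\xi F=j\psi(\xi)F$ for all $\xi\in\h$.
The rational function $F/f^j$ is annihilated by the left-invariant vector
fields of $\h$ and by the right-invariant vector fields of $\gt k$. These
fields span the tangent spaces near the identity. Hence $F\in\CC f^j$.

Decompose $R_j$ into simple submodules. By the previous paragraph, all
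components of $f^j$ are multiples of $f^j$. Therefore $f^j$ lies in one
summand, which is $E_j$. An isomorphism of $E_j$ with another summand would
also take $f^j$ to a multiple of itself, and this is impossible.

Let $f_0\in E_1$ be a highest weight vector. The translates of $f$ span $E_1$,
so one of them has a non-zero component of weight $\delta$. It follows that
the $j$th power of $f$ in the symmetric power $S^jE_1$ has a non-zero
projection to the unique simple summand with highest weight $j\delta$.
The multiplication map $S^jE_1\to R_j$ is injective on this summand, because
$f_0^j\ne0$. Thus $f^j$ has a non-zero isotypic component of type $j\delta$.
\end{proof}

We call $\delta$ the {\it weight} of the decomposition.

\begin{lm}\label{casimir}
We have $(\delta,\delta)=(\delta,2\rho)$.
\end{lm}

\begin{proof}
Choose bases $\{\xi_p\}$ of $\h$ and $\{\eta_q\}$ of $\gt k$, and let
$\{\xi^p,\eta^q\}$ be the basis of $\g$ dual to their union. Then
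\[
C=\sum_p\xi^p\xi_p+\sum_q\eta_q\eta^q+w,
\qquad\text{where}\quad w=\sum_q[\eta^q,\eta_q].
\]
For each $\xi\in\g$, the equality $\tr(\ad\xi)=0$ gives
\[
(w,\xi)=-\sum_q(\eta^q,[\xi,\eta_q])=-\tr\big((1-\pi)\circ\ad\xi\big)=\psi(\xi).
\]
In other words, $w$ corresponds to $\psi$ under the invariant form, and
$\psi(w)=(\psi,\psi)$.

Let us evaluate $Cf^j$ at the identity. We have $(\xi f^j)(1)=j\psi(\xi)$ for
all $\xi\in\g$. Since $\xi_pf^j=j\psi(\xi_p)f^j$ and $\eta^qf^j\in R_j$,
\[
(\xi^p\xi_pf^j)(1)=j^2\psi(\xi^p)\psi(\xi_p),\qquad
(\eta_q\eta^qf^j)(1)=j^2\psi(\eta_q)\psi(\eta^q).
\]
Adding up and using Lemma~\ref{simple}, we obtain
\[
j^2(\delta,\delta)+j(\delta,2\rho)=(Cf^j)(1)=(j^2+j)(\psi,\psi)
\]
for all $j\ge1$. Hence both numbers in question are equal to $(\psi,\psi)$.
\end{proof}

\section{Standard complements}\label{s:st}

\begin{df}
Let $\gt p=\gt m\oplus\gt n$ be a parabolic subalgebra with Levi subalgebra
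$\gt m$ and nilradical $\gt n$. A subalgebra is {\it standard with respect
to} $\gt p$ if it has the form $\gt m_1\oplus\gt n$, where $\gt m_1$ is an
ideal of $\gt m$. The sum of the roots of $\gt n$, for the conjugate of
$\gt p$ containing the fixed Borel subalgebra, is denoted by $2\rho_{\gt p}$.
\end{df}

We begin with decompositions that survive every conjugation of one summand.
The argument follows the approach of \cite{on}.

\begin{lm}\label{global}
Let $M$ be a connected reductive group. Suppose that subalgebras
$\gt s,\gt a\subset\gt m=\Lie M$ satisfy $\gt m=\gt s\oplus m\gt a$ for all
$m\in M$. Then some ideal of $\gt m$ is a complement of $\gt s$.
\end{lm}

\begin{proof}
Let $\widetilde S$, $\widetilde A$, $\widetilde M$ be the simply connected Lie
groups of these algebras. The group $\widetilde S\times\widetilde A$ acts on
$\widetilde M$ by left and right translations. All orbits are open and all
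stabilisers are discrete. Hence the action is transitive, and the orbit map
$\widetilde S\times\widetilde A\to\widetilde M$ through the identity is a
covering. It is therefore a homeomorphism.

Take Levi decompositions $\gt s=\gt s_0\oplus\gt r_s$ and
$\gt a=\gt a_0\oplus\gt r_a$, where $\gt s_0$ and $\gt a_0$ are semisimple.
The group $\widetilde S$ retracts onto the simply connected compact group
whose complexified Lie algebra is $\gt s_0$, and similarly for the other two
groups. Comparing the top degrees of homology, we get
\begin{equation}\label{dims}
\dim\gt s_0+\dim\gt a_0=\dim[\gt m,\gt m].
\end{equation}
The third homotopy groups are free Abelian, with bases indexed by the simple
ideals. Consider the matrix of the isomorphism
$\pi_3(\widetilde S)\oplus\pi_3(\widetilde A)\to\pi_3(\widetilde M)$.
An entry can be non-zero only if the corresponding simple ideal of $\gt s_0$
or $\gt a_0$ projects non-trivially, hence injectively, to the corresponding
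simple ideal of $\gt m$. A non-zero term of the determinant now yields a
decomposition into ideals $[\gt m,\gt m]=\gt m_s\oplus\gt m_a$ such that the
projections $\gt s_0\to\gt m_s$ and $\gt a_0\to\gt m_a$ are injective.
By \eqref{dims}, both are bijective. The image of $\gt r_s$ in $\gt m_s$ is
then a solvable ideal, so it is zero.

The projection of $\gt m$ to its centre $\gt z(\gt m)$ kills $\gt s_0$ and
$\gt a_0$. Thus it maps $\gt r_s\oplus\gt r_a$ onto $\gt z(\gt m)$, and this
map is bijective by \eqref{dims}. Let $\gt z_a$ be the image of $\gt r_a$.
Then $\gt s\to\gt m/(\gt m_a\oplus\gt z_a)$ is bijective, as required.
\end{proof}

\begin{thm}\label{standard}
Let $\g=\h\oplus\gt k$ be a decomposition of a reductive Lie algebra into two
subalgebras. Then $\gt k$ has a complement that is standard with respect to
a parabolic subalgebra $\gt p$. Moreover, $\gt p$ can be chosen so that the
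weight of the given decomposition is $2\rho_{\gt p}$.
\end{thm}

\begin{proof}
Keep the notation of Section~\ref{s:fun}. Grade each $G$-module by giving the
degree $(\delta,\nu)$ to the vectors of weight $\nu$. A positive multiple of
this grading comes from a cocharacter $\tau$. Let $\gt p=\gt m\oplus\gt n$ be
the parabolic subalgebra in which $\gt m$ has degree zero and $\gt n$ is
the part of $\g$ of positive degree. Let $M$ be the Levi subgroup with Lie
algebra $\gt m$.

The largest degree occurring in the whole exterior algebra of $\g$ is
$(\delta,2\rho)$, and the subspace of this degree is
$\ew^{\rm top}\gt n\wedge\ew\gt m$. The largest degree in $E_1$ is
$(\delta,\delta)$. Since no weight of $E_1$ is longer than $\delta$, the
subspace of this degree is the highest weight line. By Lemma~\ref{casimir},
the two degrees coincide.

Choose $g\in G$ such that the component $f_0$ of $gf$ on the highest weight
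line is non-zero. Let $\omega_0$ be the component of $g\omega$ of degree
$(\delta,2\rho)$. Then $\Phi(\omega_0)=f_0$, and in particular
$\omega_0\ne0$. Thus $\omega_0$ is the leading term of $g\omega$. It
generates $\ew^d\h_0$, where
\[
\h_0=\lim_{\epsilon\to\infty}\tau(\epsilon)g\h
\]
is the limit in the Grassmannian. A limit of subalgebras is a subalgebra.
Since $\omega_0\in\ew^{\rm top}\gt n\wedge\ew\gt m$, we have
$\h_0=\gt a\oplus\gt n$ for a subalgebra $\gt a\subset\gt m$.

The vector $\omega_0$ has a non-zero component of weight $\delta$. Hence
$\delta-2\rho_{\gt p}$ is a sum of roots of $\gt m$. Both $\delta$ and
$2\rho_{\gt p}$ are orthogonal to these roots, so $\delta=2\rho_{\gt p}$.
For the same reason, $M$ preserves the line $\CC f_0$.

Take $g_1\in G$ with $f_0(g_1)\ne0$ and set $\gt k_1=g_1^{-1}\gt k$.
Then $f_0(g_1m)\ne0$ for all $m\in M$, and \eqref{transv} gives
$\g=m\h_0\oplus\gt k_1$. Intersecting with $\gt p$, we obtain
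$\gt p=m\h_0\oplus(\gt k_1\cap\gt p)$. Thus $\gt k_1\cap\gt p$ maps
isomorphically onto a subalgebra $\gt s$ of $\gt m=\gt p/\gt n$, and
$\gt m=\gt s\oplus m\gt a$ for all $m\in M$. By Lemma~\ref{global}, $\gt s$
has a complementary ideal $\gt m_1$. Then $\gt m_1\oplus\gt n$ is a complement
of $\gt k_1$ in $\g$. It remains to conjugate by $g_1$.
\end{proof}

\begin{ex}
Take $\g=\gt{sl}_n$, $\h=\gt{so}_n$, and let $\gt k$ consist of the upper
triangular matrices. Then $\delta=2\rho$, and the standard complement is the
nilradical of a Borel subalgebra opposite to $\gt k$. So the original
complement need not lie in any conjugate of $\gt p$.
\end{ex}

\section{Complements of Levi subalgebras in type $A$}\label{s:levi}

For the rest of the paper, $\g=\gt{gl}(V)$, $G=\GL(V)$, and $\dim V=n$.
Given a partition $\mu=(\mu_1\ge\ldots\ge\mu_s>0)$ of $n$, fix a decomposition
$V=V_1\oplus\ldots\oplus V_s$ with $\dim V_i=\mu_i$. Let $L=\prod\GL(V_i)$ and
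$\gt l=\gt l_\mu=\Lie L$. A parabolic subalgebra $\gt p$ is the stabiliser of
a flag
\[
0=F_0\subset F_1\subset\ldots\subset F_t=V.
\]
Its {\it type} is the composition $\ba=(a_1,\ldots,a_t)$ of $n$, where
$a_j=\dim F_j/F_{j-1}$.

We use the customary translation of such data into the language of quivers,
cf.\ \cite{mwz}. Take the quiver consisting of a path
$1\to2\to\ldots\to t-1$ and $s$ further vertices, each receiving one arrow
from the vertex $t-1$. (For $t=1$ there are only the $s$ vertices.)
The inclusions $F_j\to F_{j+1}$ and the projections $F_{t-1}\to V_i$ form a
representation $T$ of this quiver. Representations of this kind, with
repeated terms of the flag and zero spaces $V_i$ allowed, are characterised
by the injectivity of the maps $F_j\to F_{j+1}$ for $1\le j<t$. This condition
is open and passes to direct summands. We write their dimension vectors as
pairs $(\ba;\mu)\in\ZZ_{\ge0}^t\times\ZZ_{\ge0}^s$. In these coordinates, the
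Euler form $\dim\Hom-\dim\Ext^1$ is
\begin{equation}\label{euler}
\big\langle(\ba;\mu),(\ba';\mu')\big\rangle
=\sum_i\mu_i\mu_i'-\sum_{j<j'}a_ja'_{j'} .
\end{equation}
We have $\End(T)=\gt l\cap\gt p$. The value of \eqref{euler} on the dimension
vector of $T$ is $\dim\gt l-\dim\g/\gt p$. Therefore
\begin{equation}\label{rigid}
\Ext^1(T,T)=0\quad\Longleftrightarrow\quad\gt l+\gt p=\g .
\end{equation}

Let us recall some results of Kac \cite{kac1,kac2}. A dimension vector $\beta$
is a {\it Schur root} if a general representation of this dimension has only
scalar endomorphisms. It is {\it real} if $\langle\beta,\beta\rangle=1$; in
that case there is exactly one indecomposable representation of dimension
$\beta$. For any dimension vector $\alpha$, the dimensions of the
indecomposable summands of a representation are constant on a dense open set.
They form the {\it canonical decomposition}
\[
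\alpha=m_1\beta_1+\ldots+m_p\beta_p
\]
with distinct Schur roots $\beta_k$, and $\Ext^1$ vanishes between any two
different summands of a general representation. The canonical decomposition
can be computed from the Euler form by the algorithm of Schofield \cite{sch}
or by that of Derksen and Weyman \cite{dw}.

\begin{df}\label{adm}
Let $\ba$ be a composition of $n$, and let $(\ba;\mu)=\sum_{k=1}^p m_k\beta_k$
be the canonical decomposition, with $\beta_k=(\ba^k;\mu^k)$. We say that
$\ba$ is {\it admissible} for $\mu$ if
\begin{itemize}
\item[\sf(i)] $\langle\beta_k,\beta_k\rangle=1$ for all $k$, and
$\langle\beta_k,\beta_l\rangle=0$ for all $k\ne l$;
\item[\sf(ii)] the vectors $\ba^1,\ldots,\ba^p$ are linearly independent;
\item[\sf(iii)] whenever $m_k>1$, there is an index $j=j(k)$ such that
$a_j^k=1$ and $a_j^l=0$ for all $l\ne k$.
\end{itemize}
\end{df}

\begin{thm}\label{levi}
The subalgebra $\gt l_\mu$ has a complement that is standard with respect to a
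parabolic subalgebra of type $\ba$ if and only if $\ba$ is admissible for
$\mu$. Consequently, $\gt l_\mu$ has a complement if and only if $\mu$ has an
admissible composition.
\end{thm}

\begin{proof}
Set $\gt s=\gt l\cap\gt p=\End(T)$ and
$\gt m=\gt p/\gt n=\bigoplus_j\gt{gl}(F_j/F_{j-1})$. The standard subalgebra
defined by an ideal $\gt m_1\subset\gt m$ is a complement of $\gt l$ exactly
when $\gt l+\gt p=\g$ and the homomorphism $\gt s\to\gt m/\gt m_1$ is
bijective.

Suppose that this is the case. Then $\gt s$ is a reductive Lie algebra.
The Jacobson radical of $\End(T)$ is a nilpotent Lie ideal of $\gt s$, so its
image in $\gt m/\gt m_1$ is central. It consists of nilpotent operators, so
this image also lies in the derived algebra. Hence the radical is zero.
It follows that $T=\bigoplus_k T_k^{\oplus m_k}$, where $\End(T_k)=\CC$ and
$\Hom(T_k,T_l)=0$ for $k\ne l$. By \eqref{rigid}, $\Ext^1(T,T)=0$. Thus $T$ is
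a general representation, the decomposition is the canonical one, and
{\sf(i)} holds.

Now $\gt s=\bigoplus_k\gt{gl}_{m_k}$. Identify $\gt m/[\gt m,\gt m]$ with
$\CC^t$ by taking the traces on the spaces $F_j/F_{j-1}$. The image in $\CC^t$
of an element $(y_k)\in\gt s$ is
\begin{equation}\label{traces}
\sum_k\tr(y_k)\,\ba^k .
\end{equation}
Since $\gt s\cong\gt m/\gt m_1$, the map $\gt s/[\gt s,\gt s]\to\CC^t$ is
injective. This proves {\sf(ii)}. If $m_k>1$, the simple ideal $\gt{sl}_{m_k}$
of $\gt s$ is mapped isomorphically onto some $\gt{sl}(F_j/F_{j-1})$. Then
$a_j=m_k$ and $a_j^k\ge1$. Since $a_j=\sum_l m_la_j^l$, we get {\sf(iii)}.

Conversely, let $\ba$ be admissible and take a general flag of type $\ba$.
Condition {\sf(i)} and the results of Kac show that
$T=\bigoplus_kT_k^{\oplus m_k}$, that $\Ext^1(T,T)=0$, and that
$\gt s=\bigoplus_k\gt{gl}_{m_k}$. In particular, $\gt l+\gt p=\g$. Identify the
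centre of $\gt m$ with $\CC^t$ by means of the traces, and choose in it a
subspace $\gt z_1$ complementary to the span of the $\ba^k$. Let $\gt m_1$ be
the sum of $\gt z_1$ and of all $\gt{sl}(F_j/F_{j-1})$ with $j$ different from
the indices $j(k)$. By {\sf(iii)}, the image of $(y_k)$ in $\gt m/\gt m_1$
consists of the traceless parts of the $y_k$ and of the vector
\eqref{traces}. By {\sf(ii)}, this map is bijective.

The last assertion follows from Theorem~\ref{standard}.
\end{proof}

\begin{ex}
For $\mu=(a,b)$ with $a>b$, the composition $(b,a-b,b)$ is admissible.
The canonical decomposition is $b\beta_1+(a-b)\beta_2$, where
$\beta_1=(1,0,1;\,1,1)$ and $\beta_2=(0,1,0;\,1,0)$.
\end{ex}

\begin{rmk}\label{num}
If $\ba$ is admissible, then
\begin{equation}\label{tits}
\sum_i\mu_i^2-\dim\g/\gt p=m_1^2+\ldots+m_p^2>0 .
\end{equation}
Here $p\le t$, and each $m_k$ is equal either to $1$ or to one of the $a_j$.
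The simplest case is that $(\ba;\mu)$ itself is a real Schur root. It occurs
exactly when $\gt p\cap\gt{sl}(V)$ is a complement of $\gt l$ for a general
flag of type $\ba$.
\end{rmk}

The next lemma restricts the large steps of an admissible flag.

\begin{lm}\label{gap}
Let $\ba$ be admissible for $\mu$. Suppose that $\dim F_{j-1}<\mu_i$ and
$\codim F_j<\mu_i$ for some $i$ and $j$. Then these two numbers are equal,
say to $u$, and the pair formed by the $j$th and the $i$th unit vectors
occurs in the canonical decomposition of $(\ba;\mu)$ with multiplicity
$\mu_i-u$.
\end{lm}

\begin{proof}
Let $U$ be the representation defined by a one-dimensional space with this
dimension vector. For a general flag,
\[
\Hom(U,T)=V_i\cap F_j,\qquad
\Hom(T,U)=\big(V_i/\mathrm{pr}_i(F_{j-1})\big)^*
\]
have the positive dimensions $\mu_i-\codim F_j$ and $\mu_i-\dim F_{j-1}$.
The compositions $T\to U\to T$ of non-zero maps are operators of rank one on
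$V$. They span a non-zero two-sided ideal of the semisimple algebra
$\End(T)$. The square of this ideal is non-zero, so some composition
$U\to T\to U$ is non-zero. Hence $U$ is one of the summands $T_k$. Since
$\Hom(T_k,T_l)=\Hom(T_l,T_k)=0$ for $l\ne k$, both spaces above have
dimension $m_k$.
\end{proof}

\section{Classification of the strange orbits}\label{s:all}

Take $x\in\g$. For each eigenvalue of $x$, draw the Young diagram whose rows
are the sizes of the Jordan blocks. The lengths of the columns of all these
diagrams form a partition $\mu(x)$ of $n$. The number of its parts is the
degree of the minimal polynomial. If $x$ is semisimple, then $\g_x$ is
conjugate to $\gt l_{\mu(x)}$. If $x$ is nilpotent, then $\mu(x)$ is the
transpose of its Jordan type.

\begin{lm}\label{hered}
Let $V=V'\oplus V''$, and let $\gt k\subset\gt{gl}(V')$ and
$\gt r\subset\gt{gl}(V'')$ be subalgebras. Suppose that $\h$ is a complement
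of $\gt k\oplus\gt r$ in $\g$. Let $\h'$ be the projection of
$\h\cap(\gt{gl}(V')\oplus\gt r)$ to $\gt{gl}(V')$. Then $\h'$ is a complement
of $\gt k$ in $\gt{gl}(V')$. If $\h'$ is also a complement of a subalgebra
$\gt k_1\subset\gt{gl}(V')$, then $\h$ is a complement of $\gt k_1\oplus\gt r$.
\end{lm}

\begin{proof}
The subalgebra $\gt c=\gt{gl}(V')\oplus\gt r$ contains $\gt k\oplus\gt r$.
Hence $\gt c=(\h\cap\gt c)\oplus\gt k\oplus\gt r$. Passing to the quotient by
the ideal $\gt r$ gives the first claim. In the second situation,
$\h+\gt k_1+\gt r$ contains $\h+\gt c=\g$, and $\dim\gt k_1=\dim\gt k$.
\end{proof}

We need to compare $\g_x$ with $\gt l_{\mu(x)}$. For nilpotent $x$, the
``only if'' part of the following statement is contained in
\cite[Section~4]{pan}.

\begin{prop}\label{sheet}
Let $\mu(x)=\mu$. A subalgebra $\h$ is a complement of a conjugate of $\g_x$
if and only if it is a complement of a conjugate of $\gt l_\mu$.
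\end{prop}

\begin{proof}
Let $\gt z\cong\CC^s$ be the centre of $\gt l=\gt l_\mu$, let $Q$ be a
parabolic subgroup with Levi subgroup $L$, and let $\gt u$ be the nilradical
of $\Lie Q$. Set $N=\dim\gt u$. Consider the family
\[
X=G\times_Q(\gt z\oplus\gt u)\longrightarrow\gt z
\]
with fibres $X_z$, and the natural map $X\to\g$. We use the following known
facts, see \cite{kraft,bk}. The image of $X_z$ is the closure of an orbit
$\cO_z$ of dimension $2N$. The Young diagram of $\cO_z$ at an eigenvalue
$\zeta$ has as its columns those $\mu_i$ for which $z_i=\zeta$. Thus the
$\cO_z$ are exactly the orbits $Gx$ with $\mu(x)=\mu$. If the $z_i$ are
distinct, then $X_z\cong\cO_z\cong G/L$.

We also need that $\CC[X]$ is a free graded $\CC[\gt z]$-module whose fibre
at each $z$ is $\CC[X_z]$. Recall the reason. The direct images of the
structure sheaves of $X$ and $X_z$ on $G/Q$ are filtered, and the associated
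graded sheaves are the homogeneous bundles with fibres
$\CC[\gt z]\otimes S(\gt u^*)$ and $S(\gt u^*)$. These bundles have no higher
cohomology, by the Grauert--Riemenschneider theorem for $X_0=T^*(G/Q)$.

We may assume that $\dim\h=2N$. Fix a basis of $\h$, and for $y\in\g$ let
$\Pf(y)$ be the Pfaffian of the form $\tr(y[\xi,\eta])$ on $\h$. We regard
$\Pf$ as a function of degree $N$ on $X$. For $y\in\cO_z$, we have
$\Pf(y)\ne0$ if and only if $\g=\h\oplus\g_y$. So we must prove that if
$\Pf\ne0$ on $X$, then $\Pf$ is non-zero on every fibre. Suppose that
$\Pf\ne0$. It is then non-zero on a general fibre, and after a conjugation
$\g=\h\oplus\gt l$.

Apply Section~\ref{s:fun} with $\gt k=\gt l$. Here $\psi$ vanishes on $\gt l$,
so $R_1=\CC[L\backslash G]$. If the $z_i$ are distinct, then
$g\mapsto g^{-1}zg$ identifies $\CC[X_z]$ with $R_1$, and it takes $\Pf$ to a
non-zero multiple of $f$. By Lemma~\ref{simple}, the free $\CC[\gt z]$-module
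$\Hom_G(E_1,\CC[X])$ has rank one. Let $\iota$ be a homogeneous generator, of
degree $e$. It remains non-zero on each fibre. Looking at general fibres, we
see that $\Pf$ belongs to the isotypic component
$\CC[\gt z]\otimes\iota(E_1)$ and that
\[
\Pf=\varphi\cdot\iota(f),\qquad\varphi\in\CC[\gt z],\quad\deg\varphi=N-e.
\]
All zeros of $\varphi$ lie on the hyperplanes $z_i=z_{i'}$. It remains to show
that $\varphi$ is constant. For $s=1$ there is nothing to prove.

Let $s=2$, so that $N=\mu_1\mu_2$. By Theorems~\ref{standard} and~\ref{levi},
the highest weight of $E_1$ is $2\rho_{\gt p}$, where $\gt p$ has admissible
type. The flag of $\gt p$ has a term of some dimension $u$ with
$\mu_2\le u\le\mu_1$. Indeed, otherwise Lemma~\ref{gap} applies with one and
the same $j$ to both $i=1$ and $i=2$, which contradicts {\sf(ii)}.
Restricting $\iota$ to $X_0$ and using Frobenius reciprocity, we get a
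non-zero $Q$-homomorphism $E_1\to S^e\gt u^*$. As a $Q$-module, $E_1$ is
generated by an extremal weight vector. Hence $2\rho_{\gt p}$ is a sum of $e$
roots. The sum of the first $u$ coordinates is at most $1$ for a root and is
equal to $u(n-u)$ for $2\rho_{\gt p}$. Therefore $e\ge u(n-u)\ge N$, and
$\varphi$ is constant.

Now let $s>2$. Fix $i\ne i'$, and apply Lemma~\ref{hered} with
$V'=V_i\oplus V_{i'}$, $\gt k=\gt{gl}(V_i)\oplus\gt{gl}(V_{i'})$, and with
$\gt r$ the sum of the other blocks of $\gt l$. By the case $s=2$, there is a
nilpotent $y\in\gt{gl}(V')$ with columns $\mu_i,\mu_{i'}$ such that $\h'$ is a
complement of $\gt{gl}(V')_y$. Choose $z$ for which $z_i=z_{i'}$ is the only
coincidence of coordinates. Then $z+y\in\cO_z$, and $\h$ is a complement of
$\g_{z+y}=\gt{gl}(V')_y\oplus\gt r$. Thus $\varphi(z)\ne0$. So $\varphi$
vanishes identically on none of the hyperplanes, and it is constant.
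\end{proof}

Theorem~\ref{levi} and Proposition~\ref{sheet} together give the
classification.

\begin{thm}\label{main}
The orbit of a matrix $x\in\gt{gl}_n$ is strange if and only if some
composition of $n$ is admissible for $\mu(x)$ in the sense of
Definition~\ref{adm}. For each admissible composition $\ba$, the centraliser
$\g_x$ has a complement that is standard with respect to a parabolic
subalgebra of type $\ba$. \qed
\end{thm}

\section{Explicit results on partitions}\label{s:part}

Let us say that $\mu$ is {\it complemented} if $\gt l_\mu$ has a complement.
Thus a nilpotent orbit with Jordan type $\lambda$ is strange if and only if
the columns of $\lambda$ form a complemented partition. In this section, the
order of the parts is disregarded and zero parts are ignored when new
partitions are constructed. We start with necessary conditions.
Lemma~\ref{hered} implies the first of them.

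\begin{cl}\label{delete}
Deleting parts of a complemented partition gives a complemented partition.
\qed
\end{cl}

\begin{lm}\label{two}
Let $\ba$ be admissible for $\mu$. Set $r=\mu_1$ and suppose that $n\ge2r$.
Then a flag of type $\ba$ has either a term of dimension $u$ with
$r\le u\le n-r$, or terms of both dimensions $r-1$ and $n-r+1$. In the second
case, $\dim\g/\gt p\ge(r-1)(2n-3r+3)$.
\end{lm}

\begin{proof}
If the first possibility fails, then Lemma~\ref{gap} applies to $i=1$ and some
$j$. Let $u=\dim F_{j-1}=\codim F_j<r$. If $r-u>1$, then {\sf(iii)} gives
$a_j=r-u$. Then $n=r+u<2r$, a contradiction. Hence $u=r-1$. The last number in
the statement is the dimension of the variety of flags of type
$(r-1,n-2r+2,r-1)$.
\end{proof}

\begin{thm}\label{ineq}
If $\mu$ is complemented, then $\sum_i\mu_i(\mu_1-\mu_i)<\mu_1^2$.
In particular, if the nilpotent orbit with Jordan blocks
$\lambda_1\ge\ldots\ge\lambda_r>0$ is strange, then
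$\lambda_1-\lambda_r\le r+1$.
\end{thm}

\begin{proof}
Set $r=\mu_1$. The first inequality says that $\sum\mu_i^2>r(n-r)$. This is
obvious if $r=1$ or $n<2r$. Otherwise we use Lemma~\ref{two}. Since
\[
(r-1)(2n-3r+3)=r(n-r)+(r-2)(n-2r)+2r-3,
\]
we have $\dim\g/\gt p\ge r(n-r)$ in both of its cases. Now apply \eqref{tits}.

The second inequality is trivial for $r=1$. For $r\ge2$, the diagram of
$\lambda$ has $\lambda_1-\lambda_r$ columns shorter than $r$, and each of them
contributes at least $r-1$ to the sum. Hence
$(\lambda_1-\lambda_r)(r-1)\le r^2-1$.
\end{proof}

\begin{cl}
The proportion of strange orbits among the nilpotent orbits of $\gt{sl}_n$
tends to zero as $n\to\infty$.
\end{cl}

\begin{proof}
The partition $(2,1,1,1,1)$ is not complemented, by Theorem~\ref{ineq}.
Out of the $p(n)$ partitions of $n$, exactly $p(n-6)$ contain these five
parts. By Corollary~\ref{delete}, none of them is complemented.
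The Hardy--Ramanujan formula gives $p(n-6)/p(n)\to1$.
\end{proof}

Complemented partitions can be constructed from configurations of subspaces.

\begin{lm}\label{conf}
Let $K_1,\ldots,K_s$ be subspaces of a vector space $W$ with zero
intersection. Suppose that their $\GL(W)$-orbit in the product of
Grassmannians is open and that their common stabiliser $\gt s$ has a
complement in $\gt{gl}(W)$. Then $(\codim K_1,\ldots,\codim K_s)$ is
complemented.
\end{lm}

\begin{proof}
Set $V_i=W/K_i$ and embed $W$ diagonally into $V=\bigoplus V_i$. Let $\gt p$ be
the stabiliser of $W$. A general linear map $W\to V$ has surjective components
whose kernels lie in the open orbit. Hence the $L$-orbit of $W$ is open, and
$\gt l+\gt p=\g$. The restriction map $\gt p\to\gt{gl}(W)$ is surjective and
takes $\gt l\cap\gt p$ isomorphically onto $\gt s$. The preimage of a
complement of $\gt s$ is therefore a complement of $\gt l$.
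\end{proof}

The hypothesis on $\gt s$ holds if $\gt s$ consists of the scalars, the
complement being $\gt{sl}(W)$.

\begin{prop}\label{rec}
Suppose that $(\nu_1,\ldots,\nu_q)$ is complemented, zero parts being allowed,
and that $r\ge\nu_1+\ldots+\nu_q$. Then both $(r,r-\nu_1,\ldots,r-\nu_q)$ and
$(r,\nu_1,\ldots,\nu_q)$ are complemented.
\end{prop}

\begin{proof}
Write $W=\CC^r=K\oplus K'$, where $K=K_1\oplus\ldots\oplus K_q$ and
$\dim K_i=\nu_i$. The configuration $(0,K_1,\ldots,K_q)$ has an open orbit.
Its stabiliser is $\gt l_\nu\oplus\Hom(K',W)$. If $\h_\nu$ is a complement of
$\gt l_\nu$ in $\gt{gl}(K)$, then the subalgebra $\h_\nu\oplus\Hom(K,K')$ is a
complement of this stabiliser. Lemma~\ref{conf} gives the first partition.
For the second, take the zero subspace and the annihilators of the $K_i$
in $W^*$.
\end{proof}

\begin{cl}\label{cubic}
If the minimal polynomial of $x$ has degree at most three, then the orbit of
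$x$ is strange.
\end{cl}

\begin{proof}
A partition with one part is complemented, by the zero subalgebra.
By Proposition~\ref{rec}, so is a partition with two parts. For three parts,
either $\mu_1\ge\mu_2+\mu_3$ or $\mu_1\ge(\mu_1-\mu_2)+(\mu_1-\mu_3)$, and the
proposition applies again.
\end{proof}

In the next theorem, the cases $r\le2$ and three of the series with $r=3$ are
known from \cite{pan}.

\begin{thm}\label{rows}
Let $\lambda=(\lambda_1\ge\ldots\ge\lambda_r>0)$, and suppose that $r\le3$ or
$\lambda_2=\lambda_r$. The nilpotent orbit of Jordan type $\lambda$ is strange
if and only if $\lambda_1-\lambda_r\le r+1$ and $\lambda$ is not of the form
$(c+4,c+2,c)$ with $c\ge1$. In particular, the orbit of a hook $(a,1^{n-a})$
is strange if and only if $a=n$ or $2a\le n+3$.
\end{thm}

\begin{proof}
The inequality is necessary by Theorem~\ref{ineq}. To exclude $(c+4,c+2,c)$,
it suffices by Corollary~\ref{delete} to show that $\mu=(3,2,2,1,1)$ is not
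complemented. Here $n=9$, and an admissible composition would satisfy
$\dim\g/\gt p<19$. This rules out the second case of Lemma~\ref{two}, where
$\dim\g/\gt p\ge24$, and also a term of dimension $4$ or $5$. So the flag has a
term of dimension $3$ or $6$, and $L$ has an open orbit in the corresponding
Grassmannian. By duality, we may take the dimension to be $3$. For a general
$3$-dimensional $W\subset V$, the kernels of the projections to
$V_2,\ldots,V_5$ are two general points and two general lines of the plane
$\mathbb P(W)$. The line through the two points meets the two lines in two
more points. The cross-ratio of these four points is a non-constant
$L$-invariant rational function of $W$. Hence there is no open orbit.

For sufficiency, we apply Lemma~\ref{conf} with $\dim W=r$. Taking
$\lambda_r$ of the subspaces to be zero provides the columns of length $r$.
This settles $r=1$. For $r\ge2$, a configuration of $r+1$ general hyperplanes
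has an open orbit and a scalar stabiliser. It provides $r+1$ columns of length
one, and Corollary~\ref{delete} settles the case $\lambda_2=\lambda_r$.
Finally, let $r=3$. Four general points of $\mathbb P^2$, or three general
points and a general line, have an open orbit and a scalar stabiliser. So do
the dual configurations. They give the values
\[
(\lambda_1-\lambda_2,\lambda_2-\lambda_3)=(0,4),\ (1,3),\ (4,0),\ (3,1).
\]
Deleting columns, we obtain all pairs with sum at most $4$ except $(2,2)$.
\end{proof}

\begin{ex}
Let $n\le8$. If $\lambda$ has at least four rows, then its first column
contains at least half of the boxes. The other columns form either
$(1,1,1,1)$ or a partition with at most three parts, so the orbit is strange
by Proposition~\ref{rec}. By Theorem~\ref{rows}, the nilpotent orbits with
$n\le8$ that are not strange are exactly
\[
(5,1),\quad(6,1),\quad(7,1),\quad(6,2),\quad(6,1,1).
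\]
\end{ex}

So far all our explicit conditions have been given by inequalities.
The following series is of a different nature.

\begin{prop}\label{pell}
Let $d\ge2$, and let $a,b$ be positive integers with $a^2-dab+b^2=1$. Then
the partition consisting of $b$ and of $d+1$ parts equal to $a$ is
complemented.
\end{prop}

\begin{proof}
Set $c=da-b$. Then $bc=a^2-1$, so $c\ge0$ and $a^2-dac+c^2=1$. Take
$W=A\otimes\CC^d$ with $\dim A=a$. Let $H_1,\ldots,H_{d+1}$ be general
hyperplanes in $\CC^d$, and set $K_i=A\otimes H_i$. The common stabiliser of
these subspaces is $\gt{gl}(A)\otimes1$. A general subspace $K_0\subset W$ of
dimension $c$ defines a general representation of dimension $(c,a)$ of the
quiver with two vertices and $d$ parallel arrows. For this quiver, each
dimension vector on which the Euler form equals $1$ is a Schur root
\cite{kac1}. Hence the stabiliser of $K_0,\ldots,K_{d+1}$ consists of scalars.
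The product of Grassmannians has dimension
\[
(d+1)(d-1)a^2+bc=d^2a^2-1=\dim\GL(W)-1,
\]
so the orbit is open. Lemma~\ref{conf} completes the proof.
\end{proof}

\begin{ex}
For $d=3$, we obtain the Fibonacci series of complemented partitions
$(3,1^4)$, $(8,3^4)$, $(21,8^4)$, $(55,21^4),\ldots$\,. On the other hand,
$\mu=(20,8^4)$ is not complemented. Here $n=52$ and $\sum\mu_i^2=656$.
The second case of Lemma~\ref{two} would give $\dim\g/\gt p\ge893$. Hence an
admissible flag has a term of dimension $u$ with $20\le u\le32$ and
$u(52-u)<656$. Then $u(52-u)$ equals $640$ or $651$. Any further proper term
would increase $\dim\g/\gt p$ by at least $19$, so $t=2$. By \eqref{tits},
$\sum m_k^2$ equals $16$ or $5$. But by Remark~\ref{num} there are at most two
multiplicities $m_k$, and each of them is either $1$ or at least $20$.
\end{ex}

\begin{qn}
A direct application of Theorem~\ref{main} runs through the compositions of
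$n$ satisfying \eqref{tits}. Can one find an admissible composition, or show
that there is none, in time polynomial in $n$?
\end{qn}

\end{document}
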